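\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath, amsfonts, amsthm, amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\def\eps{\varepsilon}
\def\I{\mathcal{I}}
\def\W{\mathcal{W}}
\def\V{\mathcal{V}}
\def\PP{\mathbb{P}}
\def\EE{\mathbb{E}}
\def\R{\mathbb{R}}
\def\dimH{\dim_{\mathrm{H}}}
\def\dimA{\dim_{\mathrm{A}}}

\begin{document}

\title{Large tangents of dominated self-affine sets can be rare}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every self-affine set has points at which the pointwise Assouad dimension equals the Assouad dimension. K\"aenm\"aki and Rutar asked whether these points must form a set of full Hausdorff dimension when the defining matrices are dominated, and they asked the same about points with a tangent of maximal dimension. We answer both questions in the negative. For every dominated, irreducible and strongly separated planar self-affine set of Hausdorff dimension less than $1$, we show that outside a subset of strictly smaller dimension the pointwise Assouad dimension is at most $1$ and every tangent lies in a line. Any such set with Assouad dimension greater than $1$ is therefore a counterexample, and we construct one, using three maps, of each Hausdorff dimension in $(0,1)$. The main step is a large deviations estimate for thin tubes in the directions of strongest contraction.
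\\ \\
\emph{Mathematics Subject Classification} 28A80 (primary); 37C45, 60F10 (secondary).\\
\emph{Key words and phrases}: self-affine set, pointwise Assouad dimension, tangent, domination, large deviations.
\end{abstract}

\maketitle

\section{Introduction}

Small pieces of a self-affine set can be much harder to cover than the set as a whole. The Assouad dimension records the worst such piece, but it does not say how many points lie in pieces of this kind at arbitrarily small scales. In a self-similar set there are many, because a difficult piece is copied faithfully into every cylinder. Affine maps flatten the copies, and the difficulty may be lost. For Gatzouras--Lalley carpets it is known to survive on a set of full dimension, and it has been an open question whether this is true whenever the maps contract uniformly more strongly in one direction than in another. We show that it is not, and that it fails throughout a natural range of dimensions.

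\subsection{Pointwise Assouad dimension}

Let $K \subseteq \R^2$ be compact, write $B(x,R)$ for a closed ball, and let $N_r(E)$ denote the least number of balls of radius $r$ which cover $E$. The \emph{Assouad dimension} of $K$ is
\begin{multline*}
\dimA K = \inf \big\{ \alpha : (\exists C>0)\, (\forall x \in K)\, (\forall\, 0<r\leq R<1) \\ N_r(B(x,R)\cap K) \leq C (R/r)^\alpha \big\},
\end{multline*}
see \cite{fraser} for background. Holding the centre fixed gives the \emph{pointwise Assouad dimension} of K\"aenm\"aki and Rutar \cite{KR1},
\begin{multline*}
\dimA (K,x) = \inf \big\{ \alpha : (\exists C, R_0>0)\, (\forall\, 0<r\leq R<R_0) \\ N_r(B(x,R)\cap K) \leq C (R/r)^\alpha \big\}.
\end{multline*}
A \emph{tangent} of $K$ at $x$ is a Hausdorff limit of the sets $R^{-1}(K-x)\cap B(0,1)$ along a sequence $R \to 0$. Its Hausdorff dimension is at most $\dimA(K,x)$, which in turn is at most $\dimA K$.

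It was proved in \cite{KR1} that every self-affine set has a tangent of Hausdorff dimension $\dimA K$, and that the points with $\dimA(K,x) = \dimA K$ form a set of full packing dimension. For self-similar and self-conformal sets the same paper gives
\begin{equation} \label{full}
\dimH \{ x \in K : \dimA(K,x) = \dimA K \} \ = \ \dimH K,
\end{equation}
and even
\begin{equation} \label{fulltan}
\dimH \{ x \in K : \dimH E = \dimA K \text{ for some tangent $E$ at $x$} \} \ = \ \dimH K.
\end{equation}

\subsection{Dominated systems}

In \cite{KR2}, K\"aenm\"aki and Rutar extended \eqref{full} and \eqref{fulltan} to Gatzouras--Lalley carpets, and found a Bara\'nski carpet for which they fail. That carpet is not dominated: some of its cylinders are wide and others are tall. They therefore asked whether \eqref{full} and \eqref{fulltan} hold for every dominated self-affine set, with or without overlaps \cite[Section 1.2]{KR2}.

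Our main result, Theorem \ref{main}, applies to every dominated, strongly irreducible and strongly separated planar self-affine set $K$ with $\dimH K<1$, and also to some reducible ones. It shows that
\[
\dimH \{ x \in K : \dimA(K,x) > 1 \} \ < \ \dimH K.
\]
In this class, both \eqref{full} and \eqref{fulltan} thus fail \emph{whenever} $\dimA K>1$. This happens, for instance, for the attractor of the three maps which send $(x,y)$ to
\begin{equation} \label{three}
\Big(\frac x4, \ \frac y5\Big), \qquad \Big(\frac x4, \ \frac{y+4}{5}\Big), \qquad \Big(\frac{2x+y+3}{6}, \ \frac{x+y}{6}\Big).
\end{equation}
Theorem \ref{examples} provides counterexamples of every Hausdorff dimension in $(0,1)$. It also shows that the left hand side of \eqref{full} can be an arbitrarily small fraction of the right hand side.

The global dimensions of such sets have been studied in depth. Their Hausdorff dimension was found by B\'ar\'any, Hochman and Rapaport \cite{BHR}, and their Assouad dimension was investigated in \cite{BKR, BKY, AR}. In particular, B\'ar\'any, K\"aenm\"aki and Yu \cite{BKY} showed that $\dimH K<1\leq \dimA K$ can occur. Our concern is with the locations at which the Assouad dimension is seen.

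The proof runs as follows. Undoing the dynamics turns a small ball into a thin tube. If the ball is much harder to cover than a line segment, then this tube joins two different first level pieces of $K$. We prove in Theorem \ref{tubes} that a random tube of width $\delta$ does so with probability $O(\delta^c)$ for some $c>0$. An almost everywhere statement would not be enough here, since it is the power saving which forces the dimension to drop.

\section{Our class of dominated self-affine sets} \label{class}

Let $\I$ be a finite set with at least two elements, and let $T_i(x) = A_ix+t_i$ for $i \in \I$, where the $A_i$ are invertible $2\times 2$ matrices with $\|A_i\|<1$. Let $K$ be the attractor. For a word $w = w_1\dots w_n$ put $T_w = T_{w_1}\circ\dots\circ T_{w_n}$, $A_w = A_{w_1}\cdots A_{w_n}$ and $K_w = T_w(K)$, and let $\alpha_1(w) \geq \alpha_2(w)$ be the singular values of $A_w$. Write
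\[
\rho(w) = \alpha_2(w)/\alpha_1(w), \qquad a_- = \min_{i} \alpha_2(i), \qquad a_+ = \max_{i} \alpha_1(i).
\]
On $\Sigma = \I^{\mathbb N}$ we have the shift $\sigma$, the cylinders $[w]$ and the coding map $\Pi : \Sigma \to K$. The prefix of $\omega \in \Sigma$ of length $n$ is $\omega|n$. We rescale so that $K$ has diameter $1$.

Constants implied by $\lesssim$ and $\asymp$ may depend on the system and on exponents which have been fixed, but never on a scale, word, point or direction. The letter $c$ denotes a positive exponent which may decrease from line to line.

We make four assumptions. The first two are:
\begin{itemize}
\item[(A1)] \emph{strong separation}: $g := \min_{i\neq j} \operatorname{dist}(K_i,K_j)>0$;
\item[(A2)] \emph{domination}: $\rho(w) \lesssim \tau^{|w|}$ for some $\tau \in (0,1)$.
\end{itemize}
Domination passes to the inverse matrices. It is equivalent to the existence of a multicone, that is, a proper finite union of closed projective intervals which each matrix maps into its interior \cite{BG}. Moreover, each product expands the vectors in the multicone by an amount comparable to its norm \cite[Section 2]{BM}. Consequently there are $\kappa \in (0,1)$ and a non-empty compact set $Y$ of lines through the origin, the \emph{Furstenberg directions}, such that
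\begin{equation} \label{cone}
Y = \bigcup_{i\in\I} A_i^{-1}Y \qquad \text{and} \qquad \kappa \ \leq \ \alpha_2(w)\, |A_w^{-1}e| \ \leq \ 1
\end{equation}
for all words $w$ and all unit vectors $e$ spanning a line in $Y$. Let $s>0$ be the unique solution of
\begin{equation} \label{pressure}
\lim_{n\to\infty} \frac1n \log \sum_{|w|=n} \alpha_1(w)^s \ = \ 0.
\end{equation}
The other two assumptions are:
\begin{itemize}
\item[(A3)] $Y$ contains more than one direction;
\item[(A4)] $s<1$.
\end{itemize}
Condition (A3) holds if the matrices are irreducible, meaning that they have no common invariant line. Condition (A4) says that the affinity dimension is less than $1$. If no finite union of lines is invariant, which is called strong irreducibility, then by \cite{BHR} this is equivalent to $\dimH K<1$. We assume (A1)--(A4) until the end of Section \ref{thick}.

For a direction $\theta$ spanned by a unit vector $e$, let $d_\theta(z) = |e\wedge z|$ be the distance from $z$ to $\theta$. We measure the distance between directions by $d(\theta,\theta') = |e \wedge e'|$. Since $|A_wz\wedge A_wz'| = \alpha_1(w)\alpha_2(w)|z\wedge z'|$, it follows from \eqref{cone} that, for $\theta,\theta'\in Y$,
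\begin{equation} \label{pullback}
d_\theta(A_wz) \ \geq \ \kappa\, \alpha_1(w)\, d_{A_w^{-1}\theta}(z)
\end{equation}
and
\begin{equation} \label{angles}
d(A_w^{-1}\theta, A_w^{-1}\theta') \ \asymp \ \rho(w)\, d(\theta,\theta').
\end{equation}
Applying \eqref{cone} twice gives $\alpha_2(uw) \asymp \alpha_2(u)\alpha_2(w)$. The determinant is multiplicative, and so
\begin{equation} \label{mult}
\alpha_1(uw) \ \asymp \ \alpha_1(u)\,\alpha_1(w).
\end{equation}

\subsection{Natural measures on points and directions} \label{measures}

By \eqref{pressure} and \eqref{mult} we have $\sum_{|w|=n}\alpha_1(w)^s \asymp 1$. Normalising these weights and taking weak limits, we obtain probability measures $\mu$ and $\bar\mu$ on $\Sigma$ with
\[
\mu[w] \ \asymp \ \alpha_1(w)^s \ \asymp \ \bar\mu[\bar w],
\]
where $\bar w$ is $w$ written backwards. The image of $\mu|_{[w]}$ under $\sigma^{|w|}$ is comparable to $\alpha_1(w)^s\mu$, and similarly for $\bar\mu$.

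For $\xi \in \Sigma$, let $\Theta(\xi)$ be the unique direction in $\bigcap_n A_{\xi_1}^{-1}\cdots A_{\xi_n}^{-1}Y$, and let $\nu$ be the image of $\bar\mu$ under $\Theta$. Since $\Theta(\bar w\xi) = A_w^{-1}\Theta(\xi)$, we have
\begin{equation} \label{stationary}
\sum_{|w|=n} \alpha_1(w)^s \int f(A_w^{-1}\theta)\, d\nu(\theta) \ \asymp \ \int f \, d\nu
\end{equation}
for all $n$ and all Borel functions $f \geq 0$. Put $\PP = \mu\times\nu$ and $F(\omega,\theta) = (\sigma\omega, A_{\omega_1}^{-1}\theta)$. Then $F^n(\omega,\theta) = (\sigma^n\omega, A_{\omega|n}^{-1}\theta)$, and \eqref{stationary} gives
\begin{equation} \label{invariant}
\PP(F^{-n}E) \ \asymp \ \PP(E)
\end{equation}
for all $n$ and all Borel sets $E \subseteq \Sigma\times Y$.

We use two families of partitions. For $0<r<1$, let $\W(r)$ consist of the words $\omega|n$, where $\omega\in\Sigma$ and $n$ is minimal with $\alpha_1(\omega|n)\leq r$. The cylinders $[u]$, $u \in \W(r)$, partition $\Sigma$ and satisfy
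\[
\alpha_1(u) \asymp r, \qquad \mu[u] \asymp r^s, \qquad |u| \lesssim 1+\log(1/r).
\]
In particular $\#\W(r)\asymp r^{-s}$, so $N_r(K) \lesssim r^{-s}$ and $\dimH K \leq s$.

Similarly, let $\V(r)$ consist of the words $v = \xi_n\dots\xi_1$, where $\xi \in \Sigma$ and $n$ is minimal with $\rho(v)\leq r$. Then $\rho(v)\asymp r$, and the cylinders $[\bar v]$ form a partition of $\Sigma$ which becomes finer as $r$ decreases. By \eqref{angles}, the set $Y_v := A_v^{-1}Y = \Theta[\bar v]$ has diameter $\lesssim r$. By (A3) we may fix words $z,z'$ such that $Y_z$ and $Y_{z'}$ are disjoint. The subcylinders $[\bar v\bar z]$ and $[\bar v\bar z']$ then show that
\begin{equation} \label{split}
\begin{gathered}
\text{for $v\in \V(r)$, the cylinder $[\bar v]$ has two subsets of measure $\gtrsim \bar\mu[\bar v]$}\\
\text{whose images under $\Theta$ are at distance $\gtrsim r$.}
\end{gathered}
\end{equation}
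This is our only use of (A3).

\section{Key technical lemmas}

We first show that adding a random variable which spreads out at every scale makes a measure on the line flatter. Results of this type are due to Rossi and Shmerkin \cite{RS}. We include a direct proof of the version we need. The idea of applying the Berry--Esseen theorem scale by scale to a repeated convolution comes from Hochman \cite{hochman}.

Given $B\geq 1$, call a real random variable $V$ \emph{$B$-branching} if the underlying probability space has finite partitions $\mathcal P_t$, $0<t\leq 1$, becoming finer as $t$ decreases, such that on each atom of $\mathcal P_t$ the oscillation of $V$ is at most $Bt$ and its conditional variance is at least $t^2/B^2$. Write $\mathcal L_V$ for the law of $V$. For a finite measure $\zeta$ on $\R$, put
\[
\|\zeta\|_t^2 \ = \ \sum_{J} \zeta(J)^2,
\]
where the sum is over the \emph{$t$-intervals} $J = [jt,(j+1)t)$, $j\in\mathbb Z$.

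\begin{lma} \label{flatten}
For each $B\geq 1$ there is $\eps = \eps(B,s)>0$ with the following property. Let $V$ be $B$-branching, let $0\leq\gamma\leq s$ and $0<t\leq 1$, and let $\zeta$ be a measure of mass at most $1$ with $\|\zeta\|_t^2 \leq Ct^\gamma$. Then
\[
\|\zeta * \mathcal L_V\|_t^2 \ \lesssim \ t^{\gamma+2\eps},
\]
where the implied constant depends only on $B$, $C$ and $s$.
\end{lma}

\begin{proof}
Let $\eta = (1-s)/2$, let $L$ be a large integer and put $k = L^2$. Let $S$ be the sum of $k$ independent copies of $V$. We claim that, for a suitable $L = L(B,s)$,
\begin{equation} \label{frostman}
\operatorname{Prob}(|S-z|\leq t) \ \lesssim \ t^{1-\eta} \qquad (z \in \R, \ 0<t\leq 1).
\end{equation}
Put $t_j = L^{-j}$. Let $\mathcal F_j$ be generated by the atoms of $\mathcal P_{t_j}$ in all $k$ copies, and let $S_j = \EE(S \mid \mathcal F_j)$. Given $\mathcal F_j$, the increment $S_{j+1}-S_j$ is a sum of $k$ independent centred variables. Each is bounded by $Bt_j$ and, once $L^2\geq 2B^4$, has variance at least
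\[
t_j^2/B^2 - B^2t_{j+1}^2 \ \geq \ t_j^2/(2B^2).
\]
Let $Z = (S_{j+1}-S_j)/(Lt_j)$. By the Berry--Esseen theorem, the conditional probability that $Z$ lies in a given interval of length $1/L$ is at most $C_1/L$. By Hoeffding's lemma, $\EE(e^{2|Z|/\eta}\mid\mathcal F_j)\leq C_1$. Here $C_1$, and $C_2$ below, depend only on $B$ and $\eta$.

Set $X_j = (S_j-z)/(Lt_j)$, so that $X_{j+1} = L(X_j+Z)$ and
\[
|X_j|-|X_{j+1}| \ \leq \ |Z| - (L-1)|X_j+Z|.
\]
H\"older's inequality gives
\begin{align*}
\EE\big(e^{|X_j|-|X_{j+1}|} \mid \mathcal F_j\big) \ &\leq \ C_1^{\eta/2}\ \EE\big(e^{-(L-1)|X_j+Z|}\mid\mathcal F_j\big)^{1-\eta/2} \\
&\leq \ C_2\, L^{-(1-\eta/2)}.
\end{align*}
Fix $L$ so large that this is at most $L^{-(1-\eta)}$. By induction, $\EE(e^{-|X_j|})\leq t_j^{1-\eta}$. If $|S-z|\leq t_j$, then $|X_j|\leq (kB+1)/L$, because $|S-S_j|\leq kBt_j$. Markov's inequality now gives \eqref{frostman} for $t = t_j$, and hence for all $t$.

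For any finite measure $\zeta'$, comparison with the Fej\'er kernel gives the standard estimate
\[
\|\zeta'\|_t^2 \ \asymp \ (\zeta'\times\zeta')\{(x,x') : |x-x'|\leq t\} \ \asymp \ t\int_{|y|\leq 1/t} |\widehat{\zeta'}(y)|^2\,dy.
\]
Using this together with H\"older's inequality, the bound $|\widehat\zeta|\leq 1$ and \eqref{frostman}, we find
\[
\|\zeta*\mathcal L_V\|_t^2 \ \lesssim \ \big(\|\zeta\|_t^2\big)^{1-1/k}\big(\|\mathcal L_S\|_t^2\big)^{1/k} \ \lesssim \ t^{\gamma+(1-\eta-\gamma)/k}.
\]
Since $1-\eta-\gamma\geq\eta$, we may take $\eps = \eta/(2k)$.
\end{proof}

We now attach two quantities to the line through $\Pi\omega$ in direction $\theta$. These are the mass of a tube around it, and its distance from the other first level pieces:
\begin{align*}
m(\omega,\theta,r) \ &= \ \mu\{\omega' : d_\theta(\Pi\omega'-\Pi\omega)\leq r\},\\
\Delta(\omega,\theta) \ &= \ \min\{d_\theta(y-\Pi\omega) : y \in K\setminus K_{\omega_1}\}.
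\end{align*}
Call $\gamma\in[0,s]$ \emph{admissible} if there is $c>0$ such that
\[
\PP\{(\omega,\theta) : m(\omega,\theta,r)>r^\gamma\} \ \lesssim \ r^c \qquad (r>0).
\]
Clearly $0$ is admissible. The next lemma gains a fixed power for pairs of points in different first level pieces. It compares the scales $\delta^{1/2}$ and $\delta$, between which collinearity becomes an additive condition. This is a familiar device in projection theory, see for example \cite{bourgain, orponen}.

\begin{lma} \label{twoscale}
There is $\eps>0$, depending only on the system, such that for each admissible $\gamma$ there are Borel sets $G_\delta\subseteq\Sigma\times Y$, $0<\delta<1$, with the following properties.
\begin{itemize}
\item[(i)] The complement of $G_\delta$ has $\PP$-measure $\lesssim\delta^c$ for some $c>0$.
\item[(ii)] Let $e_\delta(\theta)$ be the $\mu\times\mu$ measure of the pairs $(\omega,\omega')$ such that $\omega_1\neq\omega_1'$, both $(\omega,\theta)$ and $(\omega',\theta)$ lie in $G_\delta$, and $d_\theta(\Pi\omega'-\Pi\omega)\leq\delta$. Then
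\[
\int e_\delta \, d\nu \ \lesssim \ \delta^{\gamma+\eps/2}.
\]
\item[(iii)] $\PP(G_\delta\cap\{\Delta\leq\delta\}) \lesssim \delta^{\eps/2-3(s-\gamma)/4}$.
\end{itemize}
\end{lma}

\begin{proof}
We may assume that $\delta$ is small. Let $r = \delta^{1/2}$ and let $C_0$ be a large constant depending only on the system. Define $G_\delta$ to be the set of $(\omega,\theta)$ such that
\begin{equation} \label{good}
m(\omega,\theta,C_0r)\leq (C_0r)^\gamma \qquad\text{and}\qquad m\big(F^{|u|}(\omega,\theta),C_0r\big)\leq (C_0r)^\gamma,
\end{equation}
where $u$ is the prefix of $\omega$ in $\W(r)$. There are $\lesssim\log(1/r)$ possible values of $|u|$, so (i) follows from admissibility and \eqref{invariant}.

\emph{Linearisation.} For each $v\in\V(r)$, choose orthonormal coordinates $z = (z^\parallel,z^\perp)$ whose first axis belongs to $Y_v$. Every $\theta\in Y_v$ then has a slope $\varphi(\theta) = O(r)$, the function $\varphi$ is uniformly bi-Lipschitz on $Y_v$, and
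\begin{equation} \label{slope}
d_\theta(z) \ \asymp \ |z^\perp-\varphi(\theta)z^\parallel|.
\end{equation}
Given $u\in\W(r)$, call $u'\in\W(r)$ a \emph{partner} of $(u,v)$ if $u_1'\neq u_1$ and $d_\theta(x_0'-x_0)\leq\delta$ for some $x_0\in K_u$, $x_0'\in K_{u'}$ and $\theta\in Y_v$. Fix such points and put $h = (x_0'-x_0)^\parallel$. As $(x_0'-x_0)^\perp = O(r)$ and $|x_0'-x_0|\geq g$, we have $g/2\leq|h|\leq 1$.

For all $x\in K_u$ and $x'\in K_{u'}$ we have $(x'-x)^\parallel = h+O(r)$ and $(x'-x)^\perp = O(r)$. Hence, for all $\theta\in Y_v$,
\begin{equation} \label{coarse}
d_\theta(x'-x) \ \leq \ C_0r,
\end{equation}
and
\begin{equation} \label{additive}
d_\theta(x'-x)\leq\delta \quad\Longrightarrow\quad \frac{x^\perp}{r}+\frac{h\varphi(\theta)}{r} \ = \ \frac{(x')^\perp}{r}+O(r).
\end{equation}
Regard $V = h\varphi(\Theta(\xi))/r$ as a random variable on $[\bar v]$, equipped with the normalised restriction of $\bar\mu$. Use the partitions given by $\V(rt)$, $0<t\leq 1$. By \eqref{angles} and \eqref{split}, $V$ is $B$-branching for some $B$ which depends only on the system. Let $\eps$ be given by Lemma \ref{flatten} for this $B$.

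\emph{The coarse scale.} Only pairs $(u,v)$ for which $[u]\times Y_v$ meets $G_\delta$ contribute to (ii) and (iii). For such a pair, \eqref{coarse} and the first condition in \eqref{good} give
\begin{equation} \label{partners}
\sum_{u' \text{ a partner of } (u,v)} \mu[u'] \ \lesssim \ r^\gamma.
\end{equation}
In particular, it has $\lesssim r^{\gamma-s}$ partners.

\emph{The fine scale.} For any $u\in\W(r)$ and $v\in\V(r)$, push $\mu|_{[u]}/\mu[u]$ forward by $\omega\mapsto(\Pi\omega)^\perp/r$. Let $\zeta_{u,v}$ be the restriction of this measure to those $r$-intervals $J$ which contain the image of some $\omega\in[u]$ with $(\omega,\theta)\in G_\delta$ for some $\theta\in Y_v$.

Take such $J$, $\omega$ and $\theta$. If $\omega''\in[u]$ is also sent into $J$, then $d_\theta(\Pi\omega''-\Pi\omega)\lesssim r^2$, by \eqref{slope} and because $K_u$ has diameter at most $r$. So \eqref{pullback} gives
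\[
d_{A_u^{-1}\theta}\big(\Pi\sigma^{|u|}\omega''-\Pi\sigma^{|u|}\omega\big) \ \leq \ C_0r.
\]
The second condition in \eqref{good} now shows that $\zeta_{u,v}(J)\lesssim r^\gamma$. Together with Lemma \ref{flatten}, this yields
\begin{equation} \label{norms}
\|\zeta_{u,v}\|_r \lesssim r^{\gamma/2} \qquad\text{and}\qquad \|\zeta_{u,v}*\mathcal L_V\|_r \lesssim r^{\gamma/2+\eps}.
\end{equation}

\emph{Conclusion.} Write $\theta = \Theta(\xi)$. By \eqref{additive}, the Cauchy--Schwarz inequality and \eqref{norms}, the triples $(\omega,\omega',\xi)\in[u]\times[u']\times[\bar v]$ contribute
\[
\lesssim \ \mu[u]\,\mu[u']\,\bar\mu[\bar v]\ \|\zeta_{u,v}*\mathcal L_V\|_r\,\|\zeta_{u',v}\|_r \ \lesssim \ \mu[u]\,\mu[u']\,\bar\mu[\bar v]\ r^{\gamma+\eps}
\]
to the integral in (ii). Summing over partners by \eqref{partners}, and then over $(u,v)$, gives the bound $r^{2\gamma+\eps} = \delta^{\gamma+\eps/2}$.

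For (iii), note that $K_{u'}$ is covered by the $\lesssim r^{-s}$ sets $K_{u'w}$, $w\in\W(r)$, each of diameter at most $r^2$. So the right hand side of \eqref{additive} is confined to $\lesssim r^{-s}$ of the $r$-intervals. By Cauchy--Schwarz and \eqref{norms}, their union has $\zeta_{u,v}*\mathcal L_V$ measure $\lesssim r^{\eps-(s-\gamma)/2}$. Multiplying by the number of partners and averaging over $(u,v)$ gives the bound $r^{\eps-3(s-\gamma)/2}$, as required.
\end{proof}

\section{Large deviations for tubes}

The gain in Lemma \ref{twoscale} does not depend on $\gamma$, and so it can be iterated.

\begin{lma} \label{bootstrap}
Every $\gamma\in[0,s)$ is admissible.
\end{lma}

\begin{proof}
Since $0$ is admissible, it suffices to prove that if $\gamma$ is admissible, then so is every $\gamma'$ with
\[
0 \ \leq \ \gamma' \ < \ \gamma^* := \min\{s,\gamma+\eps/2\}.
\]
Fix $\eta>0$ with $(1-\eta)s>\gamma'$, and let $\delta$ be small. Let $H$ be the set of $(\omega,\theta)$ such that $F^n(\omega,\theta)\in G_{\delta'}$ whenever $0\leq n\leq\log\delta/\log a_+$ and $\delta'\in[\delta,\delta^\eta]$ is a power of $2$. There are $\lesssim\log^2(1/\delta)$ such pairs $(n,\delta')$. By Lemma \ref{twoscale}(i) and \eqref{invariant}, the complement of $H$ has measure $\lesssim\delta^c$.

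Let $Q$ be the $\mu\times\mu\times\nu$ measure of the triples $(\omega,\omega',\theta)$ for which $(\omega,\theta)$ and $(\omega',\theta)$ lie in $H$ and $d_\theta(\Pi\omega'-\Pi\omega)\leq\delta$. The diagonal $\omega = \omega'$ is null. Off it, let $w$ be the longest common prefix of $\omega$ and $\omega'$, and let $\delta'$ be the smallest power of $2$ which is at least $\delta/(\kappa\alpha_1(w))$.

If $\delta'>\delta^\eta$, then $\alpha_1(w)\lesssim\delta^{1-\eta}$. For given $\omega$, all such $\omega'$ lie in one cylinder of measure $\lesssim\delta^{(1-\eta)s}$.

If $\delta'\leq\delta^\eta$, then $\alpha_1(w)\geq\delta$, so $(|w|,\delta')$ is one of the pairs in the definition of $H$. By \eqref{pullback}, the triples with this $w$ contribute
\[
\lesssim \ \alpha_1(w)^{2s}\int e_{\delta'}(A_w^{-1}\theta)\,d\nu(\theta)
\]
to $Q$. Sum over the words $w$ with given length and given $\delta'$, using $\alpha_1(w)\asymp\delta/\delta'$, then \eqref{stationary}, and then Lemma \ref{twoscale}(ii). The result is
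\[
\lesssim \ (\delta/\delta')^s\,(\delta')^{\gamma+\eps/2} \ \leq \ \delta^{\gamma^*}.
\]
Therefore
\[
Q \ \lesssim \ \delta^{(1-\eta)s}+\delta^{\gamma^*}\log^2(1/\delta) \ \lesssim \ \delta^{\gamma'+c}.
\]

It remains to pass from pairs to tubes. Fix $\theta$ and project $\Pi\omega$ orthogonally along $\theta$. Let $\zeta$ and $\zeta'$ be the images of the restrictions of $\mu$ to $\{\omega : (\omega,\theta)\in H\}$ and to its complement. Call a $\delta$-interval $J$ \emph{heavy} if $(\zeta+\zeta')(J)>\delta^{\gamma'}/3$. Considering which of the two measures is larger on $J$, we see that a heavy interval satisfies
\[
(\zeta+\zeta')(J) \ \leq \ 2\zeta'(J)+12\,\delta^{-\gamma'}\zeta(J)^2.
\]
If $m(\omega,\theta,\delta)>\delta^{\gamma'}$, then among the interval containing the projection of $\Pi\omega$ and its two neighbours, the one of largest mass is heavy. Each interval is selected in this way for at most three intervals, so
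\[
\mu\{\omega : m(\omega,\theta,\delta)>\delta^{\gamma'}\} \ \leq \ 3\sum_{J\text{ heavy}}(\zeta+\zeta')(J) \ \leq \ 6\,\zeta'(\R)+36\,\delta^{-\gamma'}\|\zeta\|_\delta^2.
\]
The integral of the right hand side over $\theta$ is at most $6(1-\PP(H))+36\,\delta^{-\gamma'}Q\lesssim\delta^c$.
\end{proof}

Choose an admissible $\gamma>s-\eps/3$. Parts (i) and (iii) of Lemma \ref{twoscale} then combine to give the estimate we are after.

\begin{thm} \label{tubes}
There is $c>0$ such that $\PP\{\Delta\leq\delta\}\lesssim\delta^c$ for all $\delta>0$.
\end{thm}

Lemma \ref{bootstrap} also identifies the dimension of $K$. Write $\Pi\mu$ for the image of $\mu$ on $K$. Since $\Pi\mu(B(\Pi\omega,r))\leq m(\omega,\theta,r)$ for every $\theta$, the Borel--Cantelli lemma along $r = 2^{-n}$ shows that $\Pi\mu$ has lower local dimension at least $s$ almost everywhere. Thus
\begin{equation} \label{dimension}
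\dimH K \ = \ s.
\end{equation}
For strongly irreducible systems this is a special case of \cite{BHR}.

\section{Local covering results} \label{thick}

We can now state our main theorem. It bounds the size of the set of locations at which $K$ is harder to cover than a line segment, both at a given scale and in the limit.

\begin{thm} \label{main}
Let $K$ be a planar self-affine set satisfying \emph{(A1)--(A4)}. There are $C,c>0$ and Borel sets $E_R\subseteq K$, $0<R<g$, which shrink as $R$ decreases, such that:
\begin{itemize}
\item[(i)] if $x\in K\setminus E_R$, then $B(x,R)\cap K$ lies within distance $CR^{1+c}$ of a line through $x$, and
\[
N_r(B(x,R)\cap K) \ \leq \ C\,R/r \qquad (0<r\leq R);
\]
\item[(ii)] $\Pi\mu(E_R)\leq CR^c$;
\item[(iii)] the set $E = \bigcap_R E_R$ satisfies $\dimH E<\dimH K$.
\end{itemize}
\end{thm}

\begin{proof}
Fix $\theta_0\in Y$ and, for $n\geq 1$, put
\[
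\delta_n = \tau^{(1-s)n} \qquad\text{and}\qquad \mathcal B_n = \{\omega : \Delta(F^n(\omega,\theta_0))\leq\delta_n\}.
\]
Let $n(R) = \log(R/g)/\log a_-$, which is positive, and define
\[
E_R \ = \ \bigcup_{n\geq n(R)}\Pi(\mathcal B_n).
\]

Let $x = \Pi\omega\notin E_R$. Since $K$ has no isolated points, there is a largest $n$ such that $B(x,R)\cap K\subseteq K_w$, where $w = \omega|n$. Choose $y\in B(x,R)\cap K_w$ outside $K_{\omega|n+1}$. Then
\[
y-x \ = \ A_w(y'-\Pi\sigma^n\omega) \qquad\text{for some } y'\in K\setminus K_{\omega_{n+1}}.
\]
This gives $R\geq g\,\alpha_2(w)\geq g\,a_-^n$. So $n\geq n(R)$, and hence $\omega\notin\mathcal B_n$. By \eqref{pullback},
\begin{equation} \label{radius}
R \ \geq \ d_{\theta_0}(y-x) \ \geq \ \kappa\,\alpha_1(w)\,\delta_n.
\end{equation}
The set $K_w$ lies within distance $\alpha_2(w)$ of a line through $x$, and \eqref{radius} gives
\[
\alpha_2(w) \ \lesssim \ \tau^n\alpha_1(w) \ \lesssim \ \tau^{sn}R \ \lesssim \ R^{1+c}.
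\]
This proves the first claim in (i), and also the covering bound when $r\geq\alpha_2(w)$. When $r<\alpha_2(w)$, cover all of $K_w$ by the sets $K_{wu}$ with $u\in\W(r/\alpha_1(w))$. Using \eqref{radius} again,
\[
N_r(K_w) \ \lesssim \ \Big(\frac{\alpha_1(w)}{r}\Big)^{s} \ \leq \ \frac{\alpha_1(w)}{r}\,\rho(w)^{1-s} \ \lesssim \ \frac{\alpha_1(w)\,\delta_n}{r} \ \lesssim \ \frac Rr.
\]
This completes the proof of (i).

Let $\mathcal C_n$ be the set of words $wu$, with $|w| = n$ and $u\in\W(\delta_n)$, whose cylinders meet $\mathcal B_n$. These cylinders are disjoint. As $(\omega,\theta)$ varies in $[wu]\times Y$, the letter $\omega_{n+1}$ is fixed and the point $\Pi\sigma^n\omega$ moves by at most $\delta_n$. By \eqref{angles}, the direction $A_w^{-1}\theta$ moves by $\lesssim\tau^n\leq\delta_n$. Therefore $\Delta\circ F^n\lesssim\delta_n$ on all of $[wu]\times Y$. Theorem \ref{tubes} and \eqref{invariant} give
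\begin{equation} \label{ld}
\sum_{z\in\mathcal C_n}\alpha_1(z)^s \ \asymp \ \sum_{z\in\mathcal C_n}\mu[z] \ \lesssim \ \delta_n^c.
\end{equation}
Since $\Pi$ is injective, summing over $n\geq n(R)$ proves (ii).

Every $z\in\mathcal C_n$ has $\alpha_1(z)\gtrsim a_-^n\delta_n$. For $0<\eta<s$, it follows from \eqref{ld} that
\[
\sum_{z\in\mathcal C_n}(\operatorname{diam}K_z)^{s-\eta} \ \lesssim \ (a_-^n\delta_n)^{-\eta}\,\delta_n^c,
\]
which is summable in $n$ if $\eta$ is small. For every $N$, the sets $K_z$ with $z\in\bigcup_{n\geq N}\mathcal C_n$ cover $E$. Hence $\dimH E\leq s-\eta$, and (iii) follows from \eqref{dimension}.
\end{proof}

A point outside $E$ lies outside $E_R$ for all small $R$, and so we obtain the following.

\begin{cor} \label{failure}
Let $K$ satisfy \emph{(A1)--(A4)}. Outside a set of Hausdorff dimension strictly less than $\dimH K$, every $x\in K$ has $\dimA(K,x)\leq 1$ and every tangent at $x$ is contained in a line. If $\dimA K>1$, then both \eqref{full} and \eqref{fulltan} fail.
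\end{cor}

\subsection{An application to packing measure}

Theorem \ref{tubes} also shows that a typical point is often well separated from the rest of $K$. Peres, Simon and Solomyak \cite{PSS} used separation of this kind to obtain positive packing measure for typical self-similar sets, and the same reasoning applies here.

\begin{cor}
If $K$ satisfies \emph{(A1)--(A4)}, then its $s$-dimensional packing measure is positive and finite.
\end{cor}

\begin{proof}
By Theorem \ref{tubes} and \eqref{invariant}, there is $L$ such that for every $n$ the event
\[
\Delta(F^j(\omega,\theta)) \ > \ a_+^{\,n-j}/L \qquad\text{for all } 0\leq j<n
\]
has probability at least $1/2$. With probability at least $1/2$, it therefore occurs for infinitely many $n$. When it occurs, \eqref{pullback} shows that the ball of radius $\kappa\alpha_1(\omega|n)/L$ about $\Pi\omega$ meets $K$ only inside $K_{\omega|n}$. So the lower $s$-density of $\Pi\mu$ is bounded above on a set of positive measure. On the other hand, $\Pi\mu(B(x,r))\gtrsim r^s$ for all $x\in K$ and $0<r<1$, since the ball contains some $K_u$ with $u\in\W(r)$. The result follows from the density theorem for packing measure \cite[Proposition 2.2]{falconer}.
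\end{proof}

\section{Examples}

To answer the question of K\"aenm\"aki and Rutar, we still need sets which satisfy (A1)--(A4) and have Assouad dimension greater than $1$. We obtain them by adding one map to a column of two. The extra map tilts the column, so that exact overlaps in the horizontal projection become near overlaps. These can be accumulated into long, roughly evenly spaced chains, as Fraser, Henderson, Olson and Robinson \cite{FHOR} did for self-similar sets. The untilted column then stacks many copies of such a chain.

\begin{lma} \label{column}
Let $0<\beta<\lambda<1/2$ and $b>0$. Suppose that a contracting affine system contains the maps
\[
T_0(x,y) = (\lambda x,\beta y), \qquad T_1(x,y) = (\lambda x,\beta y+b),
\]
and a map $T_2$ whose linear part has first row $(p,q)$ with $pq\neq0$. Then its attractor satisfies
\[
\dimA K \ \geq \ 1+\frac{\log 2}{\log(1/\beta)}.
\]
\end{lma}

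\begin{proof}
Fix a large integer $k$ and put $N = \lceil\beta^{-k}\rceil$. Implied constants will not depend on $k$. Given integers $\ell_1,\dots,\ell_N\geq\ell_*$, let $(p_i,q_i)$ be the first row of
\[
A_2A_0^{\ell_1}A_2\cdots A_0^{\ell_{i-1}}A_2 \qquad (1\leq i\leq N).
\]
Then $(p_1,q_1) = (p,q)$ and
\[
(p_{i+1},q_{i+1}) \ = \ \lambda^{\ell_i}p_i\,(p,q)+O(\beta^{\ell_i}|q_i|).
\]
Take $\ell_*$ large in terms of the system. By induction, $|q_i/p_i|$ stays within a factor $2$ of $|q/p|$, the sequence $|q_i|$ decreases, and $|q_{i+1}|\asymp\lambda^{\ell_i}|q_i|$. Writing $D = |q_N|$, we therefore have
\[
D/|q_i| \ \geq \ C^{-N}\lambda^{\ell_i+\dots+\ell_{N-1}}
\]
for a constant $C\geq 1$. Since $\beta<\lambda$, we can choose $\ell_N,\ell_{N-1},\dots,\ell_1$, in that order, so large that $\beta^{\ell_i-1}|q_i|\leq D$ for every $i$. By increasing $\ell_1$ we can also ensure that $D\leq(\beta/\lambda)^{2k}$. For each $i$ there is then an integer $0\leq n_i<\ell_i$ with
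\[
\beta D \ < \ \beta^{n_i}|q_i| \ \leq \ D.
\]

The origin belongs to $K$. Consider the points $T_w(0)$ with $w = 2u_12u_2\dots2u_N$, where $u_i$ is a word of length $\ell_i$ which consists of zeros, except that its letter in position $n_i+1$ may be $0$ or $1$. Since $A_0 = A_1$, changing this letter from $0$ to $1$ adds $b\beta^{n_i}q_i$ to the first coordinate, whatever the other choices are. Start from the choices which minimise the first coordinate and reverse them one at a time. This gives points $P_0,\dots,P_N\in K$ whose first coordinates increase in steps $\asymp D$.

Choose $n\geq 2k$ with $(\beta/\lambda)^n\asymp D$, and consider the points
\[
T_0^{\,n-k}T_u(P_j) \qquad (u\in\{0,1\}^k, \ 0\leq j\leq N).
\]
Their first coordinates depend only on $j$ and increase in steps $\asymp\lambda^nD\asymp\beta^n$. For fixed $j$, their second coordinates are separated by $\gtrsim\beta^n$, because $\beta<1/2$. Both coordinates range over intervals of length $\lesssim\beta^{n-k}$. We have found at least $(2/\beta)^k$ points of $K$ which are separated by $\gtrsim\beta^n$ and lie in a ball of radius $\lesssim\beta^{n-k}$. Letting $k\to\infty$ proves the lemma.
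\end{proof}

\begin{thm} \label{examples}
The identities \eqref{full} and \eqref{fulltan} can fail for dominated planar self-affine sets with strong separation. More precisely:
\begin{itemize}
\item[(i)] for all $0<t<s<1$ there is such a set, generated by a strongly irreducible system of three maps, for which $\dimH K = s$, $\dimA K>1+t$, and both identities fail;
\item[(ii)] for every $\eta>0$ there is such a set with $\dimH K>0$, $\dimA K>1$ and
\[
\dimH\{x\in K : \dimA(K,x)>1\} \ \leq \ \eta\,\dimH K.
\]
\end{itemize}
\end{thm}

\begin{proof}
For (i), take $T_0$ and $T_1$ as in Lemma \ref{column} with $b = 1-\beta$, and let
\[
T_2(x,y) \ = \ \chi\,(2x+y,\ x+y)+(1/2,0), \qquad 0<\chi\leq 1/6.
\]
The three maps send $[0,1]^2$ to disjoint subsets of itself, which gives (A1). Their linear parts map the cone of directions $\{|y|\leq|x|\}$ into its interior, which gives (A2). The only directions with a finite orbit under $A_0$ are the two axes, and $A_2$ maps neither axis to an axis. So the system is strongly irreducible and (A3) holds.

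Choose $\lambda$ slightly below $2^{-1/s}$, and then $\beta$ slightly below $\lambda$, so that
\[
2\lambda^s \ < \ 1 \ < \ 2\lambda^s+3^{-s} \qquad\text{and}\qquad 2\beta^t>1.
\]
For the given exponent $s$, the limit in \eqref{pressure} is a Lipschitz function of $\log\chi$. It is at most $\log(2\lambda^s+(3\chi)^s)$, which is negative for small $\chi$. The matrices have non-negative entries, so the norm of a product is at least the product of the top left entries. At $\chi = 1/6$ the limit is therefore at least $\log(2\lambda^s+3^{-s})>0$. Hence \eqref{pressure} holds for some $\chi$. Now \eqref{dimension} gives $\dimH K = s$, Lemma \ref{column} gives $\dimA K>1+t$, and Corollary \ref{failure} applies.

For (ii), fix an integer $M\geq2$ and $0<\lambda<1/(M+1)$. Put $c_0 = 0$ and $c_i = (i-1)/M$ for $1\leq i\leq M$, and let
\[
T_i(x,y) \ = \ \Big(\lambda(x+c_iy),\ \frac{\lambda y}{M}+\frac{i}{M+1}\Big) \qquad (0\leq i\leq M).
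\]
These maps send $[0,1]^2$ into disjoint horizontal strips of itself. For $|w| = n$,
\[
A_w \ = \ \lambda^n\begin{pmatrix}1&c_w\\0&M^{-n}\end{pmatrix}, \qquad\text{where } c_w = \sum_{j=1}^n c_{w_j}M^{j-n}\in[0,1).
\]
So the system is dominated with $\tau = 1/M$. The set $Y$ consists of the lines spanned by $(-a,1)$ with $a\in[0,1]$, and
\[
s \ = \ \frac{\log(M+1)}{\log(1/\lambda)} \ < \ 1.
\]
Thus (A1)--(A4) hold, and $\dimA K>1$ by Lemma \ref{column}.

In the proof of Theorem \ref{main}, take $\theta_0$ to be vertical. Then $A_w^{-1}\theta_0$ is spanned by $(-c_w,1)$. If $|w| = n$ and $[w]$ meets $\mathcal B_n$, then $c_w$ lies within $O(\delta_n)$ of $-z_1/z_2$ for some $(z_1,z_2)\in K_i-K_j$ with $i\neq j$. Here $|z_2|$ is bounded away from $0$. Since $N_{\delta_n}(K)\lesssim\delta_n^{-s}$, the possible values of $c_w$ are covered by $\lesssim\delta_n^{-2s}\leq M^{2sn}$ intervals of length $\delta_n$.

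Each such interval contains $\lesssim\delta_nM^n = M^{sn}$ multiples of $M^{-n}$. The base $M$ digits of $c_w$ determine $w$ up to interchanging the letters $0$ and $1$. So $\Pi(\mathcal B_n)$ is covered by $\lesssim2^nM^{3sn}$ sets of diameter $\lesssim\lambda^n$, and
\[
\dimH E \ \leq \ \frac{\log2+3s\log M}{\log(1/\lambda)} \ \leq \ \Big(\frac{\log2}{\log M}+3s\Big)\dimH K.
\]
The factor in brackets is less than $\eta$ if $M$ is large and then $\lambda$ is small.
\end{proof}

The system \eqref{three} is the one in the proof of (i) with $\lambda = 1/4$, $\beta = 1/5$ and $\chi = 1/6$. The norms of its three matrices add up to $1/2+(3+\sqrt5)/12<1$, so (A4) holds. Its attractor therefore satisfies
\[
\dimH\{x\in K : \dimA(K,x)>1\} \ < \ \dimH K \ < \ 1 \ < \ 1+\frac{\log2}{\log5} \ \leq \ \dimA K.
\]

\end{document}
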